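# On the inviscid limit and the Prandtl expansion for power-law fluids

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove the short-time inviscid limit, and justify the boundary layer expansion, for incompressible fluids with shear-dependent viscosity and no-slip walls. The domain is bounded and analytic, the dimension is arbitrary, and the data are analytic and compatible. The result covers shear-thinning and shear-thickening Carreau fluids in the boundary layer scaling. For $p\ge2$ it also covers the degenerate power law $\nu|Du|^{p-2}Du$, including Smagorinsky's model, when the initial rate of strain is nondegenerate. It applies to every Leray–Hopf solution and gives the optimal rate $\nu^{1/(2p)}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with real-analytic boundary $\Gamma$. We study the system

$$\partial_tu+u\cdot\nabla u+\nabla P=\operatorname{div}S(Du),\qquad \operatorname{div}u=0,\qquad u|_\Gamma=0, \tag{1.1}$$

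where $Du$ is the symmetric gradient and

$$S(D)=\nu(\gamma^2+|D|^2)^{(p-2)/2}D .$$

The fluid is Newtonian when $p=2$. The pure power law corresponds to $\gamma=0$, and Smagorinsky's model to $\gamma=0$, $p=3$. Setting $\nu=\epsilon^p$ and $\eta=\epsilon\gamma$, we have

$$S(D)=\epsilon\sigma(\epsilon D),\qquad \sigma(A)=(\eta^2+A:A)^{(p-2)/2}A. \tag{1.2}$$

We allow $\eta\in[0,1]$ to depend on $\epsilon\in(0,1]$. The question is whether, as $\epsilon\to0$, the solution is described by an Euler flow and a boundary layer of thickness $\epsilon$.

**1.1. Previous results.** For Newtonian fluids, Kato [8] characterized the inviscid limit by the dissipation near the wall. Sammartino and Caflisch [16] justified Prandtl's expansion for analytic data in a half-space. Analyticity is needed only near the wall [13, 11], and curved planar domains are treated in [19, 2]. In Sobolev spaces the expansion can be unstable [7].

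The boundary layer equations for power-law fluids were derived in 1960 by Schowalter [17] and by Acrivos, Shah, and Petersen [1]. Their solvability is studied in [15, Chapter 8], and more recently by energy methods in [20, 21]. These works concern the reduced equations. To our knowledge, it has remained open whether those equations describe solutions of (1.1) when $p\ne2$, even for analytic data and a flat wall.

The Newtonian proofs rely on the linearity of the viscous term. For $p\neq2$ the stress is nonlinear at leading order in the layer. For the pure power law, moreover, the viscosity changes across the layer by a factor $\epsilon^{p-2}$.

**1.2. The present paper.** We justify the expansion in two regimes.

- If $\eta$ is bounded away from zero, we treat every $p>2d/(d+2)$ and every analytic Euler flow.
- If $p\ge2$, we treat all $\eta\in[0,1]$, under a lower bound on the initial rate of strain.

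Neither smallness nor monotonicity of the layer is assumed. When $\eta\to0$, the proof does not cover $p<2$ or flows with stagnation points on the wall.

The main step is the construction of an approximate solution with error $e^{-c/\epsilon}$. The elementary $L^2$ stability estimate uses only the monotonicity of $\sigma$ and loses a factor $e^{Ct/\epsilon}$, so it then suffices for short times. Gérard [6] used exponential accuracy in this way for the semiclassical Schrödinger equation.

We obtain all orders of the expansion from a single contraction in a Banach algebra of formal series. The norm combines the formal norms of Boutet de Monvel and Krée [4] with a treatment of time integration in the spirit of Wagschal [18]. The fast variable is transported by the outer flow. This preserves the exact exponential tail of the layer, and so keeps the strain away from the singular set of $\sigma$.

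Sections 2 and 3 give the setting and the results. Section 4 introduces the norms, and Sections 5 and 6 contain the elliptic and parabolic estimates. The formal solution is constructed in Section 7 and truncated in Section 8. The main results are proved in Sections 9 and 10.

## 2. The Euler+Prandtl approximation for a nonlinear stress

Let $y=\operatorname{dist}(x,\Gamma)$. Fix a collar $\mathcal C=\{x\in\overline\Omega:y\le y_0\}$ on which $y$ and the nearest point projection $\pi$ onto $\Gamma$ are analytic. Fix also a smooth cutoff $\chi$, equal to $1$ for $y\le y_0/3$ and to $0$ for $y\ge2y_0/3$. We write

$$n=\nabla y,\qquad \Pi=\mathrm{Id}-n\otimes n,\qquad \xi\odot\xi'=\tfrac12(\xi\otimes\xi'+\xi'\otimes\xi),\qquad (\xi\wedge\xi')_{ki}=\xi_k\xi'_i-\xi_i\xi'_k .$$

The divergence of a matrix is taken in its first index.

**The Euler flow.** Let $u_0^{\rm E}$ be analytic on $\overline\Omega$, divergence-free, and tangent to $\Gamma$. We denote by $(u^{\rm E},P^{\rm E})$ the classical Euler solution with this datum and with $u^{\rm E}\cdot n=0$ on $\Gamma$.

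**The Prandtl layer.** For a tangent field $u^{\rm P}=u^{\rm E}+\widetilde u^{\rm P}$, depending on $x\in\Gamma$ and $Y\ge0$, the boundary layer equations are

$$\Pi(\partial_tu^{\rm P}+u^{\rm P}\cdot\nabla_\Gamma u^{\rm P})+v^{\rm P}\partial_Yu^{\rm P}+\nabla_\Gamma P^{\rm E}=\partial_Y\tau,\qquad v^{\rm P}=-\int_0^Y\operatorname{div}_\Gamma u^{\rm P}\,dY', \tag{2.1}$$

with $u^{\rm P}|_{Y=0}=0$ and $\widetilde u^{\rm P}\to0$ as $Y\to\infty$. The shear stress is

$$\tau=\Pi\,\sigma(\epsilon Du^{\rm E}+n\odot\partial_Yu^{\rm P})\,n. \tag{2.2}$$

At $\epsilon=0$ it takes the classical form

$$\tau=\tfrac12\big(\eta^2+\tfrac12|\partial_Yu^{\rm P}|^2\big)^{(p-2)/2}\partial_Yu^{\rm P}. \tag{2.3}$$

**Compatible initial data.** For a field $w(x,z)$ on $\mathcal C\times[0,\infty)$ with $w\cdot n=0$, put

$$Iw=-\int_z^\infty w\,dz',\qquad Kw=\operatorname{div}_x(n\wedge Iw).$$

A direct computation gives

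$$n\cdot Kw=-\operatorname{div}_\Gamma Iw\qquad\text{for }x\in\Gamma. \tag{2.4}$$

Let $w_0$ be such a field, with $w_0(x,0)=-u_0^{\rm E}(x)$ on $\Gamma$. We assume that $e^zw_0$ is holomorphic and bounded within a fixed distance of $\mathcal C\times[0,\infty)$ in $\mathbb C^{d+1}$. Let $u_1$ be analytic and divergence-free on $\overline\Omega$, with $u_1=-Kw_0|_{z=0}$ on $\Gamma$. By (2.4), one such field is obtained by solving the stationary Stokes system. The initial datum is

$$u_0^\epsilon=u_0^{\rm E}+\epsilon u_1+\epsilon\operatorname{div}\big(\chi\,n\wedge(Iw_0)(x,y/\epsilon)\big). \tag{2.5}$$

It is divergence-free, vanishes on $\Gamma$, and equals $u_0^{\rm E}+\chi w_0(x,y/\epsilon)+O(\epsilon)$.

**The nondegeneracy condition.** Define

$$A_0=\epsilon Du_0^{\rm E}+n\odot\partial_zw_0,\qquad \omega(z)=\eta+\epsilon+e^{-z},\qquad a(z)=\omega(z)^{p-2}.$$

We assume that, for a fixed $c_0>0$,

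$$\begin{aligned}&\eta+\epsilon|Du_0^{\rm E}|\ge c_0(\eta+\epsilon)&&\text{on }\overline\Omega,\\ &\eta+|A_0|\ge c_0\,\omega&&\text{on }\mathcal C\times[0,\infty),\\ &\eta\ge c_0&&\text{if }p<2.\end{aligned} \tag{2.6}$$

In all cases,

$$e^{-pz}\lesssim a\lesssim1,\qquad |a'|\lesssim a. \tag{2.7}$$

## 3. Main results

Let $p>2d/(d+2)$. A *Leray–Hopf solution* is a divergence-free field $u\in C_w([0,T];L^2)\cap L^p(0,T;W_0^{1,p})$ which satisfies (1.1) against compactly supported divergence-free test fields, and for which

$$\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega S(Du):Du\le\tfrac12\|u(0)\|_{L^2}^2. \tag{3.1}$$

For the existence theory in this range, see [5] and [3, Theorem 3.3].

THEOREM 3.1. *Fix $p>2d/(d+2)$, $c_0>0$, and data $u_0^{\rm E},w_0,u_1$ as in Section 2. There are $T_*,\epsilon_0,c,C>0$ such that the following holds whenever $0<\epsilon\le\epsilon_0$ and $\eta\in[0,1]$ satisfy (2.6).*

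*The system (2.1)–(2.2) has a solution on $[0,T_*]$ with $\widetilde u^{\rm P}|_{t=0}=w_0$ and $|\widetilde u^{\rm P}|\le Ce^{-Y/2}$. Every Leray–Hopf solution with $\|u(0)-u_0^\epsilon\|_{L^2}\le e^{-c_0/\epsilon}$ satisfies*

$$\sup_{t\le T_*}\big\|u-u^{\rm E}-\chi\,\widetilde u^{\rm P}(t,\pi(x),y/\epsilon)\big\|_{L^2(\Omega)}\le C\epsilon. \tag{3.2}$$

*Moreover, the truncated expansion $u^{\rm a}$ of Section 8 satisfies*

$$\sup_{t\le T_*}\|u-u^{\rm a}\|_{L^2(\Omega)}\le Ce^{-c/\epsilon}. \tag{3.3}$$

REMARK 3.1 (**Examples**). One may always take $w_0=-e^{-z}\Pi u_0^{\rm E}$. With this choice and a sufficiently thin collar, (b) and (c) below follow by homogeneity and compactness.

(a) If $\eta$ is bounded away from zero, (2.6) holds for all data. If in addition $u_0^{\rm E}|_\Gamma=0$, one may take $w_0=u_1=0$, so that the datum does not depend on $\epsilon$.

(b) For the law $S=\nu(1+|Du|^2)^{(p-2)/2}Du$ with $p\ge2$, we have $\eta=\epsilon$. Then (2.6) holds if $u_0^{\rm E}$ has no zero on $\Gamma$.

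(c) For $S=\nu|Du|^{p-2}Du$ with $p\ge2$, it suffices that $Du_0^{\rm E}\ne0$ on $\overline\Omega$ and

$$s_1Du_0^{\rm E}+s_2\,n\odot u_0^{\rm E}\ne0\quad\text{on }\Gamma,\qquad s_1,s_2\ge0,\quad s_1+s_2=1 .$$

These are open conditions. In cylindrical coordinates $(\varrho,\vartheta,x_3)$, they hold in the torus $(\varrho-2)^2+x_3^2<1$ for

$$u_0^{\rm E}=\varrho(2+x_3)e_\vartheta+\varrho^{-1}\big(-x_3e_\varrho+(\varrho-2)e_3\big).$$

Indeed, $(Du_0^{\rm E})e_\vartheta=\frac\varrho2e_3-\frac{x_3}{\varrho^2}e_\vartheta$ and $(n\odot u_0^{\rm E})e_\vartheta=\frac\varrho2(2+x_3)n$, while $n=\pm e_\varrho$ where $x_3=0$.

The theorem yields the inviscid limit, with its exact rate and the classical boundary layer.

COROLLARY 3.2. *In the setting of Theorem 3.1,*

$$\sup_{t\le T_*}\|u-u^{\rm E}\|_{L^2}\le C\nu^{1/(2p)}. \tag{3.4}$$

*Suppose that $\epsilon\to0$ and $\eta\to\eta_*$. There is a solution $\widetilde u_*^{\rm P}$ of (2.1), (2.3), with $\eta=\eta_*$ and initial value $w_0$, such that*

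$$\sup_{t\le T_*}\big\|u-u^{\rm E}-\chi\,\widetilde u_*^{\rm P}(t,\pi(x),y/\epsilon)\big\|_{L^2}=o(\epsilon^{1/2}). \tag{3.5}$$

*In particular, $\nu^{-1/(2p)}\|(u-u^{\rm E})(t)\|_{L^2}\to\|\widetilde u_*^{\rm P}(t)\|_{L^2(\Gamma\times\mathbb R_+)}$. This limit is positive whenever $u^{\rm E}(t)|_\Gamma\not\equiv0$.*

**3.1. The two-scale system.** We look for a velocity $U+W^\flat$, where

$$f^\flat(t,x)=f(t,x,\varphi(t,x)/\epsilon)$$

and the phase $\varphi$ is unknown. On functions of $(t,x,z)$, the symbols $\nabla$, $D$, and $\operatorname{div}$ act in $x$ only. We introduce a parameter $\zeta$, which is set equal to $\epsilon$ at the end.

The unknowns are an outer field $V(t,x)$ on $\overline\Omega$, the phase $\varphi$ on $\mathcal C$, a field $w(t,x,z)$ with $w\cdot n=0$, and a scalar $q(t,x,z)$. Let $Hw=\nabla h$, where

$$\Delta h=0\ \text{ in }\Omega,\qquad \partial_nh=-n\cdot Kw|_{z=0}\ \text{ on }\Gamma .$$

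This problem is solvable by (2.4). Set

$$\begin{aligned}m&=\nabla\varphi,& W&=(m\cdot n)w-(m\cdot w)n+\zeta Kw,\\ U&=V+\zeta Hw,& A&=\epsilon DU+\zeta DW+m\odot\partial_zW,\end{aligned} \tag{3.6}$$

and

$$\begin{aligned}R={}&\partial_tW+(U+W)\cdot\nabla W+W\cdot\nabla U+\big(m\cdot(Hw+Kw)\big)\partial_zW\\&-\zeta\operatorname{div}\big(\sigma(A)-\sigma(\epsilon DU)\big)-\big(\sigma'(A)\partial_zA\big)m .\end{aligned} \tag{3.7}$$

When $\zeta=\epsilon$, we have $W^\flat=\epsilon\operatorname{div}[(n\wedge Iw)^\flat]$ and $A^\flat=\epsilon D(U+W^\flat)$. Write $\mathcal N(u)=\partial_tu+u\cdot\nabla u-\operatorname{div}S(Du)$. Since $(U+W-V)\cdot m=\zeta\, m\cdot(Hw+Kw)$, the chain rule gives, for $\zeta=\epsilon$,

$$\mathcal N(U+W^\flat)-\mathcal N(U)=R^\flat+\epsilon^{-1}(\partial_t\varphi+V\cdot m)(\partial_zW)^\flat. \tag{3.8}$$

We take $\epsilon(Iq)^\flat$ as the pressure in the layer. With $\mathbb P$ the Leray projector, this leads to the system

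$$\partial_tV+\mathbb P\big(U\cdot\nabla U-\zeta\operatorname{div}\sigma(\epsilon DU)\big)=0, \tag{3.9}$$

$$\partial_t\varphi+V\cdot m=0, \tag{3.10}$$

$$R+mq+\zeta\nabla Iq=0, \tag{3.11}$$

$$\Pi(U+W)|_{z=0}=b_0:=\Pi(u_0^{\rm E}+\zeta u_1+w_0+\zeta Kw_0)|_{z=0}. \tag{3.12}$$

The last three equations are imposed for all $x\in\mathcal C$. Note that $b_0=0$ on $\Gamma$. The initial conditions are

$$V=V_0:=u_0^{\rm E}+\zeta(u_1-Hw_0),\qquad\varphi=y,\qquad w=w_0. \tag{3.13}$$

The field $V_0$ is divergence-free and tangent to $\Gamma$.

We solve (3.9)–(3.13) in formal series $f=\sum_j\zeta^jf^{(j)}$, with $\epsilon$ and $\eta$ as parameters. A nonlinear function of a series is defined by Taylor expansion about the coefficient of $\zeta^0$.

## 4. The functional framework

**4.1. The base norms.** In the variable $z$ we use the spaces $\mathbb C$, $L^\infty(0,\infty)$, and $E_0$, $E_2$, where

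$$\|g\|_{E_0}=\|e^zg\|_{L^\infty},\qquad\|g\|_{E_2}=\|g\|_{E_0}+\|a\,\partial_z^2g\|_{E_0}.$$

Interpolation on intervals of length $\ell\le1$, together with (2.7), gives

$$\|e^{-pz}\partial_zg\|_{E_0}\lesssim\ell\|g\|_{E_2}+\ell^{-1}\|g\|_{E_0}. \tag{4.1}$$

For $T\le1$ and a Banach space $E$, let $\mathcal T(E)$ be the space of functions on $(0,T]$ with finite norm

$$\sup_t\|f(t)\|_E+\sup_{0<s<t\le T}\frac{s^{1/2}\|f(t)-f(s)\|_E}{(t-s)^{1/2}} .$$

This norm is submultiplicative, and $\|e^{-\lambda t}\|_{\mathcal T}\le2$ for $\lambda\ge0$. We write $Jf=\int_0^tf\,dt'$.

LEMMA 4.1 (**Maximal regularity**). *Let $B$ be a closed operator on $E$, not necessarily densely defined, such that*

$$\|(\mu-B)^{-1}\|\le C_0/|\mu|\qquad\text{for }|\mu|\ge C_0,\ |\arg\mu|\le3\pi/4. \tag{4.2}$$

*For $\lambda\ge0$ and $f\in\mathcal T(E)$, the problem $\partial_tv+\lambda v-Bv=f$, $v(0)=0$, has a unique solution with $\partial_tv,Bv\in\mathcal T(E)$, and*

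$$\|\partial_tv\|_{\mathcal T}+\lambda\|v\|_{\mathcal T}+\|Bv\|_{\mathcal T}\le C(C_0)\|f\|_{\mathcal T}.$$

PROOF. The bounds for $\partial_tv$ and $(B-\lambda)v$ are the maximal regularity theorem in $\mathcal T=C^{1/2}_{1/2}$; see [12, Section 4.3]. The constant there depends only on bounds for $t^k\|(B-\lambda)^ke^{t(B-\lambda)}\|$ on bounded time intervals, and these are uniform in $\lambda\geq0$. Uniformity in $T$ follows by extending $f$ constantly to $(0,1]$. Finally, $\lambda v$ is bounded using (4.2) if $\lambda\ge C_0$, and using $v=J\partial_tv$ otherwise. □

**4.2. The analytic norms.** Let $\psi$ solve $-\Delta\psi=1$ in $\Omega$ with $\psi|_\Gamma=0$. It is analytic on $\overline\Omega$, and $\psi^2+|\nabla\psi|^2>0$ there by Hopf's lemma. Writing $\psi_i=\partial_i\psi$, we introduce the fields

$$X_i=\psi\partial_i,\qquad X_{ik}=\psi_i\partial_k-\psi_k\partial_i,$$

which are tangent to $\Gamma$. Expanding the right side verifies the identity

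$$(\psi^2+|\nabla\psi|^2)\partial_i\partial_k=\psi_i\psi_k\Delta+\psi X_i\partial_k+\sum_l\big(\psi_lX_{li}\partial_k+\psi_iX_{lk}\partial_l\big). \tag{4.3}$$

We denote by $X^l$ any product of $l$ of these fields, and by $\partial^k$ any $x$-derivative of order $k$.

In the fast variable we use $Z=(1-e^{-pz})\partial_z$. Its flow is

$$Z_s(z)=z+s+p^{-1}\log b_s(z),\qquad b_s(z)=1+(e^{-ps}-1)e^{-pz}.$$

For small real $s$, the operators $\Theta_sg=g\circ Z_s$ are uniformly bounded on the spaces above, and

$$\Theta_s\partial_z\Theta_{-s}=b_s\partial_z,\qquad\Theta_sI\Theta_{-s}=I\circ b_s^{-1},\qquad\Theta_se^{-pz}\partial_z\Theta_{-s}=e^{-ps}e^{-pz}\partial_z. \tag{4.4}$$

Let $\rho,\delta,\kappa\in(0,1]$. For $\alpha=(j,k,l,i)\in\mathbb N_0^4$ and a formal series $f$, define

$$|f|_\alpha=\max\big\|e^{-|\alpha|t/T}X^l\partial^kZ^if^{(j)}\big\|_{C^{1,1/2}(\mathcal C;\mathcal T(E))},$$

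where the maximum is over the choices of $X^l$ and $\partial^k$. The Banach space $\mathcal A(E)$ has the norm

$$\|f\|_{\mathcal A(E)}=\sum_\alpha\theta_\alpha|f|_\alpha,\qquad\theta_\alpha=\frac{\kappa^j\delta^k\rho^{|\alpha|}}{|\alpha|!}. \tag{4.5}$$

For $z$-independent functions on $\overline\Omega$, the space $\mathcal A_\Omega$ is defined in the same way. By Taylor's formula, if $f\in\mathcal A(E)$ then $(x,s)\mapsto\Theta_sf^{(j)}(\cdot,x)$ is smooth with values in $\mathcal T(E)$. Its $s$-derivatives at $s=0$ are the functions $Z^if^{(j)}$.

REMARK 4.1 (**Constants**). In Sections 4–7, implicit constants and complex neighborhoods are independent of $\epsilon,\eta,\kappa$, and $T$. Only finitely many neighborhoods occur. We fix $\rho$ and $\delta$ small in terms of them, and choose $\kappa$ and $T$ in Section 7.

**4.3. Functional inequalities.** A family of linear operators $L(x)$ is *admissible with bound $C_L$* if $\Theta_sL(x)\Theta_{-s}$ extends holomorphically to a complex neighborhood of $\mathcal C\times\{0\}$, with norm at most $C_L$ from $e^{\lambda t}\mathcal T(E)$ to $e^{\lambda t}\mathcal T(E')$ for every $\lambda\ge0$.

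By (4.1), (4.4), and $|Z_s(z)-z|\lesssim|s|$, the following are admissible:

- multiplication, on $L^\infty$ or $E_0$, by a function holomorphic and bounded within a fixed distance of $\mathcal C\times[0,\infty)$;
- multiplication by $e^{\pm z}$ between $E_0$ and $L^\infty$, and by $e^{-z}$ from $\mathbb C$ to $E_2$;
- the operators $I$ and $g\mapsto Ig|_{z=0}$ on $E_0$;
- the operator $a\partial_z^2$ from $E_2$ to $E_0$.

LEMMA 4.2 (**Products and compositions**). *For $\rho$ small, the following statements hold, as do their analogues in $\mathcal A_\Omega$.*

(i) *$\|fg\|_{\mathcal A(E)}\lesssim\|f\|_{\mathcal A(L^\infty)}\|g\|_{\mathcal A(E)}$ for $E=L^\infty,E_0$.*

(ii) *An admissible family satisfies $\|Lf\|_{\mathcal A(E')}\lesssim C_L\|f\|_{\mathcal A(E)}$.*

(iii) *Let $G(x,z,\xi)$ be holomorphic and bounded within a fixed distance of $\mathcal C\times[0,\infty)\times\{0\}$. Then $f\mapsto G(x,z,f)$ is bounded and Lipschitz on a fixed small ball of $\mathcal A(L^\infty)$.*

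PROOF. Apply the Leibniz rule. For a splitting $\alpha=\alpha'+\alpha''$, the time weights multiply, and

$$\binom k{k'}\binom l{l'}\binom i{i'}\theta_\alpha\le\binom{|\alpha|}{|\alpha'|}\theta_\alpha=\theta_{\alpha'}\theta_{\alpha''}.$$

This proves (i).

For (ii), apply the same argument to $\Theta_sLf=(\Theta_sL\Theta_{-s})\Theta_sf$. By Cauchy's estimates, a derivative of order $|\alpha'|$ of the first factor has norm $\lesssim C_LC^{|\alpha'|}|\alpha'|!$. The extra weight $e^{-|\alpha'|t/T}$ costs a factor $2$, and $\sum_{\alpha'}(C\rho)^{|\alpha'|}\lesssim1$.

For (iii), expand $G$ in powers of $\xi$. By (ii), a coefficient of degree $k$ has norm at most $C^{k+1}$. Now sum the series using (i). □

Let $\mathcal W$ be the space of series $\widetilde w=J\partial_t\widetilde w$ with $\widetilde w\cdot n=0$ and finite norm

$$\|\widetilde w\|_{\mathcal W}=\|\widetilde w\|_{\mathcal A(E_2)}+\|\partial_t\widetilde w\|_{\mathcal A(E_0)}.$$

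LEMMA 4.3 (**Recovery of a derivative**). *In each of the spaces $\mathcal A(E)$ and $\mathcal A_\Omega$,*

$$\|\zeta f\|+\|\zeta\nabla f\|\lesssim\kappa\|f\|,\qquad\|Jf\|+\|\nabla Jf\|+\|ZJf\|\lesssim T\|f\|. \tag{4.6}$$

*Moreover,*

$$\|(\widetilde w,\nabla\widetilde w,\partial_z\widetilde w)\|_{\mathcal A(E_0)}\lesssim T^{1/2}\|\widetilde w\|_{\mathcal W}. \tag{4.7}$$

PROOF. We have $|\zeta\partial f|_{(j+1,k,l,i)}\le|f|_{(j,k+1,l,i)}$, and the ratio of the two weights is $\kappa/\delta$. Similarly, $\|\zeta f\|\le2\kappa\rho\|f\|$.

Next, with $\lambda=(|\alpha|+1)/T$, write

$$e^{-|\alpha|t/T}Jg=e^{t/T}(\partial_t+\lambda)^{-1}(e^{-\lambda t}g).$$

By Lemma 4.1 with $B=0$, the norm of this function is $\lesssim T(|\alpha|+1)^{-1}\|e^{-\lambda t}g\|$. The factor $(|\alpha|+1)^{-1}$ compensates for the change in $\theta_\alpha$ when $k$ or $i$ increases by one. This proves (4.6).

For (4.7), decompose $\partial_z\widetilde w=ZJ\partial_t\widetilde w+e^{-pz}\partial_z\widetilde w$. The first term is covered by (4.6). For the second, give $E_2$ the norm on the right of (4.1), with $\ell=T^{1/2}$. By (4.4) and Lemma 4.2(ii), this term is bounded by a multiple of $T^{1/2}\|\widetilde w\|_{\mathcal A(E_2)}+T^{-1/2}\|\widetilde w\|_{\mathcal A(E_0)}$. Another use of (4.6) gives the claim. □

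## 5. The Neumann problem in analytic norms

We need to bound $\mathbb P$ and $H$ with no loss of radius. As in [14], and in [10, Lemma 5.6] for a strip, we give normal derivatives a smaller weight and remove them using the equation. The use of global tangential fields follows Komatsu [9].

LEMMA 5.1. *Let $F\in\mathcal A_\Omega$ and $b\in\mathcal A(\mathbb C)$ with $\int_\Gamma b=0$. Suppose that $\Delta h=\operatorname{div}F$ in $\Omega$ and $\partial_nh=F\cdot n+b$ on $\Gamma$. If $\rho$ and $\delta$ are small, then*

$$\|\nabla h\|_{\mathcal A_\Omega}\lesssim\|F\|_{\mathcal A_\Omega}+\|b\|_{\mathcal A(\mathbb C)}.$$

PROOF. We use the Schauder estimate

$$\|\nabla g\|_{C^{1,1/2}(\overline\Omega)}\lesssim\|\Delta g\|_{C^{0,1/2}(\overline\Omega)}+\|\partial_ng\|_{C^{1,1/2}(\Gamma)}. \tag{5.1}$$

Applying it to $g(t)$ and to $g(t)-g(s)$ shows that it holds for $\mathcal T$-valued functions. Its higher order versions show that every $|\nabla h|_\alpha$ is finite.

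Fix $j$. Let $F_{k,l}$, $b_{k,l}$, and $h_{k,l}$ be the terms of index $(j,k,l,0)$ in (4.5) for $F$, $b$, and $\nabla h$. Define $g_l$ like $h_{0,l}$, with $\nabla X^lh$ in place of $X^l\nabla h$.

An $l'$-fold commutator of the fields $X$ with $\Delta$, $\partial_i$, or $\partial_n$ has at most the order of that operator and has no zeroth order term. Each commutation acts on the coefficients as a first order analytic differential operator. Cauchy's estimates on nested neighborhoods therefore bound these coefficients in $C^2$ by $C^{l'+1}l'!$. We also have

$$\binom l{l'}l'!\,\theta_{(j,k,l,0)}\le\rho^{l'}\theta_{(j,k,l-l',0)}. \tag{5.2}$$

Since the fields are tangent to $\Gamma$, we may apply $X^l$ to both the equation and the boundary condition. Then (5.1) and (5.2) give

$$g_l\lesssim\sum_{l'=0}^l(C\rho)^{l'}(F_{0,l-l'}+b_{0,l-l'})+\sum_{l'=1}^l(C\rho)^{l'}g_{l-l'},\qquad h_{0,l}\lesssim\sum_{l'=0}^l(C\rho)^{l'}g_{l-l'}.$$

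Sum over $l\le L$ and take $\rho$ small to absorb the terms $g_{l-l'}$ in the first inequality. We obtain $\sum_lh_{0,l}\lesssim\sum_l(F_{0,l}+b_{0,l})$.

For $k\ge1$, apply (4.3) to $\partial^{k-1}h$, divide by $\psi^2+|\nabla\psi|^2$, and apply $X^l$. By (5.2),

$$h_{k,l}\lesssim\sum_{l'=0}^l(C\rho)^{l'}\big(F_{k,l-l'}+\delta\,h_{k-1,l+1-l'}\big).$$

Sum over $k+l\le L$ and take $\delta$ small to absorb the last term. Finally, let $L\to\infty$ and sum over $j$. □

## 6. The viscous stress in analytic norms

For symmetric matrices $\xi_1,\xi_2$, put

$$A^{\rm o}_\xi=\epsilon Du_0^{\rm E}+\epsilon\xi_1,\qquad A_\xi=A_0+\epsilon\xi_1+e^{-z}\xi_2 .$$

LEMMA 6.1. *Under (2.6), the functions*

$$G_1=\sigma(A_\xi^{\rm o}),\qquad G_2=e^z\big(\sigma(A_\xi)-\sigma(A_\xi^{\rm o})\big),\qquad G_3=a^{-1}\sigma'(A_\xi)$$

*are holomorphic and uniformly bounded for $|\xi|<r$ and $(x,z)$ within distance $r$ of their real domains. The radius $r>0$ is independent of $\epsilon$ and $\eta$. The assertion for $G_3$ also holds when $\epsilon=0$.*

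PROOF. Let $(x',z')$ be a real point within distance $r$ of $(x,z)$, and evaluate $\omega$ at $z'$. We have $|A_\xi-A_0(x',z')|\lesssim r\omega$. By (2.6), $\eta^2+|A_0(x',z')|^2$ is comparable to $\omega^2$. Hence, for small $r$, the number $\eta^2+A_\xi:A_\xi$ lies in the right half-plane and has modulus comparable to $\omega^2$. It follows that

$$|\sigma(A_\xi)|\lesssim\omega^{p-1},\qquad|\sigma'(A_\xi)|\lesssim\omega^{p-2}.$$

Since $|a(z)|$ is comparable to $a(z')$, this proves the claim for $G_3$.

In the same way, on a ball of radius $r'(\eta+\epsilon)$ about $\epsilon Du_0^{\rm E}(x')$, with $r'$ small and fixed,

$$|\sigma|\lesssim(\eta+\epsilon)^{p-1},\qquad|\sigma'|\lesssim(\eta+\epsilon)^{p-2}\lesssim1.$$

For small $r$, the matrix $A_\xi^{\rm o}$ lies in the concentric ball of half the radius. This proves the claim for $G_1$.

Finally, $|A_\xi-A_\xi^{\rm o}|\le Ce^{-z'}$. If $Ce^{-z'}\le r'(\eta+\epsilon)/2$, the mean value inequality bounds $G_2$. Otherwise $\omega\lesssim e^{-z'}$, and both stresses are $\lesssim\omega^{p-1}=a\omega\lesssim e^{-z'}$. □

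The diffusion matrix of the layer is defined by

$$\mathbf a(x,z)\xi=\Pi\big[\sigma'(A_0)(n\odot\Pi\xi)\big]n+a\,(n\cdot\xi)n .$$

It commutes with $\Pi$, and $\mathbf a/a$ is holomorphic and bounded by Lemma 6.1. At real points, $\mathbf a/a$ is symmetric and uniformly positive definite, because

$$\sigma'(A)B:B\ge\min\{1,p-1\}(\eta^2+|A|^2)^{(p-2)/2}|B|^2. \tag{6.1}$$

LEMMA 6.2. *Let $f\in\mathcal A(E_0)$ and $g\in\mathcal A(\mathbb C)$ be vector fields orthogonal to $n$. The problem*

$$\partial_t\widetilde w-\mathbf a\,\partial_z^2\widetilde w=f,\qquad\widetilde w|_{z=0}=Jg$$

*has a unique solution in $\mathcal W$, and $\|\widetilde w\|_{\mathcal W}\lesssim\|f\|+\|g\|$. This also holds when $\epsilon=0$.*

PROOF. Subtracting $e^{-z}Jg$ reduces the problem to $g=0$. Fix a real $x$, and consider $B=\mathbf a\partial_z^2$ on $E_0$, with domain $\{v\in E_2:v(0)=0\}$. We first show that (4.2) holds uniformly.

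In the variable $\bar z=\int_0^za^{-1/2}dz'\in[0,\infty)$, and with $\mathbf b=\mathbf a/a$,

$$e^zBe^{-z}=\mathbf b\,\partial_{\bar z}^2-\Big(2\sqrt a+\frac{a'}{2\sqrt a}\Big)\mathbf b\,\partial_{\bar z}+\mathbf a .$$

By (2.7), all coefficients are uniformly bounded and $\mathbf b$ is uniformly Lipschitz in $\bar z$. For constant $\mathbf b$, diagonalization and the explicit Dirichlet Green function give

$$|\mu|\|v\|_{L^\infty}+|\mu|^{1/2}\|v'\|_{L^\infty}+\|v''\|_{L^\infty}\lesssim\|\mu v-\mathbf bv''\|_{L^\infty},\qquad|\arg\mu|\le3\pi/4 .$$

Now freeze the coefficients using a partition of unity at scale $|\mu|^{-1/4}$. The oscillation of $\mathbf b$, the cutoff commutators, and the lower order terms have relative size $O(|\mu|^{-1/4})$. For large $|\mu|$, this gives the same a priori estimate for the full operator, and a right inverse by a Neumann series. Thus (4.2) holds.

By Lemma 4.1, $\partial_t-B$ has a uniformly bounded inverse from $e^{\lambda t}\mathcal T(E_0)$ onto

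$$\{v\in e^{\lambda t}\mathcal T(E_2):\ \partial_tv\in e^{\lambda t}\mathcal T(E_0),\ v|_{t=0}=0,\ v|_{z=0}=0\}.$$

The conjugated operator $\mathbf a(x,Z_s(z))(b_s\partial_z)^2$ is holomorphic in $(x,s)$. Within distance $r$ of a real point $(x',0)$, it differs from its value there by $O(r)$ in $\mathcal L(E_2,E_0)$. After reducing $r$, a Neumann series shows that the solution operator and its time derivative are admissible. Lemma 4.2(ii) gives the estimate. Since $\mathbf a$ commutes with $\Pi$, uniqueness gives $\widetilde w\cdot n=0$. □

## 7. The formal solution

PROPOSITION 7.1. *There are $\kappa,T>0$, independent of $\epsilon$ and $\eta$, for which (3.9)–(3.13) has a real formal solution such that*

$$\|\partial_tV\|_{\mathcal A_\Omega}+\|\partial_tm\|_{\mathcal A(\mathbb C)}+\|w-w_0\|_{\mathcal W}+\|q\|_{\mathcal A(E_0)}\le C .$$

*Every coefficient of $V$ is divergence-free and tangent to $\Gamma$, and every coefficient of $\varphi$ vanishes on $\Gamma$. Also, $m^{(0)}\cdot n\ge3/4$.*

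PROOF. Let $\Xi=(\dot V,\dot m,\widetilde w)$ range over the real elements of the ball of radius $M$ in $\mathcal A_\Omega\times\mathcal A(\mathbb C)\times\mathcal W$. Set

$$V=V_0+J\dot V,\qquad m=n+J\dot m,\qquad w=w_0+\widetilde w,$$

and define $U,W,A$ by (3.6).

We call a function of $\Xi$ *slow* if it has two properties as $(\kappa,T)\to0$ with $M$ fixed: its Lipschitz constant tends to zero, and its value at $\Xi=0$ is bounded by a constant independent of $M$. Sums, products, and images under uniformly bounded linear operators of slow functions are slow. If a slow function tends to zero uniformly, its product with a uniformly bounded Lipschitz function is also slow.

**Step 1. The first order quantities.** By Lemma 4.3, the functions

$$V,\ \nabla V,\ m,\ \nabla m,\ w,\ \nabla w,\ \partial_zw$$

are slow. Hence $Kw$ is slow, and so is $Hw$ by Lemma 5.1. Since $\zeta\nabla$ is bounded, $U,\nabla U,W,\nabla W$, and $\partial_zW$ are slow as well. Here the layer quantities are measured in $\mathcal A(E_0)$.

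The slow functions

$$\xi_1=DU-Du_0^{\rm E},\qquad\xi_2=e^z\big(\zeta DW+m\odot\partial_zW-n\odot\partial_zw_0\big) \tag{7.1}$$

have size $O_M(\kappa+T^{1/2})$. They satisfy $\epsilon DU=A_\xi^{\rm o}$ and $A=A_\xi$. By Lemmas 6.1 and 4.2(iii), the functions $G_i(\xi)$ are slow, and $G_3(\xi)-G_3(0)$ tends to zero.

**Step 2. The outer equations.** We impose (3.9) and the gradient of (3.10) in the form

$$\dot V=\mathcal F_1:=-\mathbb P\big(U\cdot\nabla U-\zeta\operatorname{div}G_1(\xi)\big),\qquad\dot m=\mathcal F_2:=-\nabla(V\cdot m). \tag{7.2}$$

Both right sides are slow, by Step 1 and Lemma 5.1.

**Step 3. The layer equation.** The three transport terms in (3.7) are slow, and so is $\zeta\operatorname{div}(e^{-z}G_2(\xi))$. For the time derivative, $\widetilde w\cdot n=0$ gives

$$\partial_tW-\partial_t\widetilde w=((m-n)\cdot n)\partial_t\widetilde w-((m-n)\cdot\partial_t\widetilde w)n+\zeta K\partial_t\widetilde w+(\dot m\cdot n)w-(\dot m\cdot w)n .$$

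We replace $\dot m$ by $\mathcal F_2$ in this formula, which changes nothing at a solution of (7.2). The right side is then slow, because $\zeta K$ has norm $O(\kappa)$.

For the last term of (3.7), write $\sigma'(A)\partial_zA=G_3(\xi)\,a\partial_zA$, where

$$a\partial_zA=a\zeta D\partial_zW+m\odot\Big((m\cdot n)a\partial_z^2w-(m\cdot a\partial_z^2w)n+a\zeta\operatorname{div}(n\wedge\partial_zw)\Big).$$

This differs from $n\odot a\partial_z^2\widetilde w$ by a slow function. The map $\widetilde w\mapsto a\partial_z^2\widetilde w$ is bounded from $\mathcal W$ to $\mathcal A(E_0)$. We conclude that

$$R=\partial_t\widetilde w-\big[\sigma'(A_0)(n\odot\partial_z^2\widetilde w)\big]n+\text{a slow function}. \tag{7.3}$$

The normal component of (3.11) is solved by

$$q=-(m\cdot n+\zeta\partial_nI)^{-1}(n\cdot R).$$

The inverse is given by a Neumann series, so $q$ is bounded and Lipschitz in $\Xi$. The contribution of $q$ to the tangential component of (3.11) is $\Pi(m-n)q+\zeta\Pi\nabla Iq$, which is slow. Thus (3.11) reduces to

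$$\partial_t\widetilde w-\mathbf a\,\partial_z^2\widetilde w=f(\Xi), \tag{7.4}$$

with $f$ slow and orthogonal to $n$.

**Step 4. The boundary condition.** Condition (3.12) reads

$$w|_{z=0}=b:=(m\cdot n)^{-1}\big(b_0-\Pi V-\zeta\Pi(Hw+Kw|_{z=0})\big).$$

The function $b$ is slow, and it equals $w_0|_{z=0}$ at $t=0$. Given (7.2), the condition is therefore equivalent to $\widetilde w|_{z=0}=Jg(\Xi)$, where

$$g=-(m\cdot n)^{-1}\Big((\mathcal F_2\cdot n)b+\Pi\mathcal F_1+\zeta\Pi\big(H\partial_t\widetilde w+K\partial_t\widetilde w|_{z=0}\big)\Big).$$

By (4.6) and Lemma 5.1, $\zeta H$ has norm $O(\kappa)$. Hence $g$ is slow.

**Step 5. The contraction.** Let $\mathcal F_3(\Xi)$ be the solution given by Lemma 6.2 for the data $f(\Xi)$ and $g(\Xi)$. The map $\mathcal F=(\mathcal F_1,\mathcal F_2,\mathcal F_3)$ is slow. Let $C_1$ bound $\|\mathcal F(0)\|$, and take $M=2C_1$. Then choose $\kappa$ and $T$ so small that the Lipschitz constant of $\mathcal F$ is at most $1/2$, that $\|m-n\|\le1/4$, and that the functions (7.1) have norm less than $r/2$. The map $\mathcal F$ has a unique fixed point in the ball.

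The assertions on $V$ follow from (7.2) and (3.13). Set $\varphi=y-J(V\cdot m)$. Then $\nabla\varphi=m$, and (3.10) holds. Since $V$ is tangent to $\Gamma$, we have on $\Gamma$

$$(\partial_t+V^{(0)}\cdot\nabla_\Gamma)\varphi^{(j)}=-\sum_{i<j}V^{(j-i)}\cdot\nabla_\Gamma\varphi^{(i)},\qquad\varphi^{(j)}|_{t=0}=0 .$$

By induction, $\varphi^{(j)}|_\Gamma=0$ for every $j$. □

REMARK 7.1 (**The leading order**). The coefficient of $\zeta^0$ in $\mathcal F$ defines a contraction on the $\zeta$-independent elements of the ball. It involves $\sigma$ only through $G_3$. We may therefore choose $M$ and $T$ so that it is a contraction for $\epsilon=0$ as well. Its first two components do not involve $w$, $\epsilon$, or $\eta$. Hence $V^{(0)}=u^{\rm E}$ and $\varphi^{(0)}$ are independent of $\epsilon$ and $\eta$.

## 8. The approximate solution

From now on, constants may depend on $\kappa$ and $T$.

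PROPOSITION 8.1. *For small $\epsilon$, there is a Lipschitz divergence-free field $u^{\rm a}$ on $[0,T]\times\overline\Omega$ with*

$$u^{\rm a}|_\Gamma=0,\qquad u^{\rm a}(0)=u_0^\epsilon,\qquad|u^{\rm a}|+\epsilon|\nabla u^{\rm a}|\le C,$$

*such that, for some $P^{\rm a}$, $f^{\rm a}$, and symmetric $F^{\rm a}$,*

$$\mathcal N(u^{\rm a})+\nabla P^{\rm a}=f^{\rm a}+\operatorname{div}F^{\rm a},\qquad\|f^{\rm a}\|_{L^\infty}+\|F^{\rm a}\|_{L^\infty}\le Ce^{-c/\epsilon}. \tag{8.1}$$

PROOF. **Step 1. Truncation.** Let $f$ be any of the series

$$V,\ \partial_tV,\ \varphi,\ \partial_t\varphi,\ e^zw,\ e^z\partial_tw,\ e^z\partial_zw,\ e^za\partial_z^2w,\ e^zq .$$

By Proposition 7.1 and (4.5), with $\Lambda=2e/(\kappa\rho)$,

$$\|\partial^kf^{(j)}\|_{L^\infty}\le C_k\Lambda^jj!.$$

Since $j!\le N^{j-1}$ for $1\le j\le N$, it follows that

$$\sum_{j=1}^N|\zeta|^j\|\partial^kf^{(j)}\|_{L^\infty}\le2C_k\Lambda|\zeta|\qquad\text{for }|\zeta|\le r_N:=\frac1{2\Lambda N}. \tag{8.2}$$

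Replace $V,\varphi,w,q$ by their partial sums of degree $N$, and define the remaining quantities from these by (3.6)–(3.7). Let $N$ be large and let $\zeta$ be complex with $|\zeta|\le r_N$. By (8.2), the functions (7.1) stay in the domain of Lemma 6.1.

Let $\mathcal R_1,\mathcal R_2,\mathcal R_3$ be the left sides of (3.9)–(3.11), and let $\mathcal R_4=(U+W)|_{x\in\Gamma,z=0}$. These are holomorphic in $\zeta$. By (8.2) and Schauder estimates, the first three are uniformly bounded in $L^\infty$, while $\mathcal R_4$ and $\partial_t\mathcal R_4$ are uniformly bounded in $L^\infty_tC^3(\Gamma)$.

On $\Gamma$, the vector $m$ is parallel to $n$, so $m\cdot w=0$. The definition of $H$ then gives $\mathcal R_4\cdot n=0$ exactly.

The $j$th Taylor coefficient of each residual involves only coefficients of order at most $j$ of the unknowns. All four residuals thus vanish to order $N+1$ at $\zeta=0$. Choose

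$$N=\lfloor(2e\Lambda\epsilon)^{-1}\rfloor,\qquad\zeta=\epsilon .$$

By the Schwarz lemma, the residuals are bounded in the norms above by $C(\epsilon/r_N)^{N+1}\le Ce^{-c/\epsilon}$.

**Step 2. The velocity field.** For small $\epsilon$ we have $m\cdot n\ge1/2$, and hence $\varphi\ge y/2$. Let $u^{\rm c}$ solve the stationary Stokes system with boundary value $\mathcal R_4$. It is $O(e^{-c/\epsilon})$ in $W^{1,\infty}((0,T)\times\Omega)$, and it vanishes at $t=0$. Define

$$u^{\rm a}=U+\epsilon\operatorname{div}\big[\chi\,(n\wedge Iw)^\flat\big]-u^{\rm c}.$$

This field is divergence-free, vanishes on $\Gamma$, and has the initial value (2.5). Where $\chi\ne1$ we have $\varphi\ge y_0/6$, so all layer terms are exponentially small there. After decreasing $c$,

$$u^{\rm a}=U+\chi W^\flat+O(e^{-c/\epsilon})\qquad\text{in }W^{1,\infty}((0,T)\times\Omega). \tag{8.3}$$

This gives the bounds on $u^{\rm a}$ and $\nabla u^{\rm a}$. By (2.6), $\sigma$ is uniformly Lipschitz on bounded sets of real matrices. Therefore

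$$\sigma(\epsilon Du^{\rm a})=\sigma(\epsilon DU)+\chi\big(\sigma(A)-\sigma(\epsilon DU)\big)^\flat+O(e^{-c/\epsilon})\qquad\text{in }L^\infty .$$

Consequently, up to errors of the form (8.1),

$$\mathcal N(u^{\rm a})+\nabla\big(\epsilon\chi(Iq)^\flat\big)=\mathcal N(U)+\chi\big(\mathcal R_3+\epsilon^{-1}\mathcal R_2\,\partial_zW\big)^\flat,$$

where we used (3.8). Since $U-V$ is a gradient, $\mathcal N(U)$ equals $\mathcal R_1$ plus a gradient. Step 1 now gives (8.1). □

## 9. Proof of Theorem 3.1

**Step 1. Stability.** Let $v=u-u^{\rm a}$. By interpolation, $u\in L^{p(d+2)/d}_{t,x}$, and this exponent exceeds $2$. Thus $u\otimes u$ and $S(Du)$ lie in $L^s_{t,x}$ for some $s>1$. By density, $u^{\rm a}$ may be used as a test field in (1.1). We also test (8.1) with $v$. Combining the two identities with (3.1), we get

$$\begin{aligned}\tfrac12\|v(t)\|_{L^2}^2&+\int_0^t\!\!\int_\Omega\big(S(Du)-S(Du^{\rm a})\big):Dv\\&\le\tfrac12\|v(0)\|_{L^2}^2-\int_0^t\!\!\int_\Omega\big((v\cdot\nabla u^{\rm a})\cdot v+f^{\rm a}\cdot v-F^{\rm a}:Dv\big).\end{aligned}$$

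The integral on the left is nonnegative by (6.1). Since $\sigma(A):A\ge c|A|-C$, the energy inequality gives $\|Dv\|_{L^1_{t,x}}\le C/\epsilon$, as well as $\|v\|_{L^\infty_tL^2_x}\le C$. The terms containing $f^{\rm a}$ and $F^{\rm a}$ are therefore exponentially small. By Grönwall's lemma, there are $c_1,C_2>0$ such that

$$\|v(t)\|_{L^2}^2\le Ce^{(C_2t-c_1)/\epsilon}.$$

Taking $T_*=\min\{T,c_1/(2C_2)\}$ proves (3.3).

**Step 2. The Prandtl equations.** In this step all quantities are coefficients of $\zeta^0$, and $x\in\Gamma$. We have $m=\beta n$ with $\beta\ge3/4$, and $W=\beta w$. Define

$$\widetilde u^{\rm P}(t,x,Y)=W(t,x,\beta(t,x)Y). \tag{9.1}$$

This field has the required decay. Its initial and boundary values follow from (3.13) and (3.12).

Since $\Pi m=0$, equation (3.11) gives $\Pi R=0$. Also $A=\epsilon Du^{\rm E}+n\odot\partial_Yu^{\rm P}$, so the viscous term in $\Pi R$ is $-\partial_Y\tau$, with $\tau$ as in (2.2).

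By (2.4), $n\cdot(Hw+Kw)=-\operatorname{div}_\Gamma\int_0^zw\,dz'$. The normal derivative of (3.10), together with $\operatorname{div}u^{\rm E}=0$, gives

$$\partial_t\beta+u^{\rm E}\cdot\nabla_\Gamma\beta=\beta\operatorname{div}_\Gamma u^{\rm E}.$$

After the substitution $z=\beta Y$, the coefficient of $\partial_Yu^{\rm P}$ in the transport terms is thus

$$-\Big(\operatorname{div}_\Gamma\int_0^zw\,dz'\Big)\Big|_{z=\beta Y}-\frac Y\beta\,\widetilde u^{\rm P}\cdot\nabla_\Gamma\beta-Y\operatorname{div}_\Gamma u^{\rm E}.$$

This equals $v^{\rm P}$, because $\int_0^Y\widetilde u^{\rm P}dY'=\int_0^{\beta Y}w\,dz'$. Adding the tangential trace of the Euler equations to $\Pi R=0$ gives (2.1).

**Step 3. The expansion.** We return to the partial sums at $\zeta=\epsilon$. By (8.2),

$$U=u^{\rm E}+O(\epsilon),\qquad W=W^{(0)}+O(\epsilon),\qquad\varphi=\beta(t,\pi(x))\,y+O(y^2+\epsilon y).$$

Since $|\nabla W^{(0)}|+|\partial_zW^{(0)}|\lesssim e^{-z}$, formula (8.3) yields

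$$\big|u^{\rm a}-u^{\rm E}-\chi\,\widetilde u^{\rm P}(t,\pi(x),y/\epsilon)\big|\lesssim\epsilon+(y+y^2/\epsilon)e^{-y/(2\epsilon)}\lesssim\epsilon .$$

Together with (3.3), this proves (3.2). □

## 10. Proof of Corollary 3.2

The bound (3.4) follows from (3.2), the decay of $\widetilde u^{\rm P}$, and $\epsilon^{1/2}=\nu^{1/(2p)}$.

Let $\epsilon\to0$ and $\eta\to\eta_*$. Condition (2.6) passes to the parameters $(0,\eta_*)$. Let $w_*$ be the layer given by the leading order fixed point for these parameters, as in Remark 7.1. Define $\widetilde u_*^{\rm P}$ from it by (9.1). By Step 2 of Section 9, it solves (2.1), (2.3).

We claim that $w^{(0)}\to w_*$. The functions $w^{(0)}-w_0$ are bounded in $\mathcal W$. On compact subsets of $\{t>0,\,z>0\}$, all $(x,z)$-derivatives of $w^{(0)}$ and $\partial_tw^{(0)}$ are therefore bounded and equicontinuous. Along a subsequence they converge locally uniformly. In addition, each $\partial^kw^{(0)}$ is uniformly Lipschitz up to $t=0$ and $z=0$, and is $O(e^{-z})$. Hence $e^{z/2}\partial^kw^{(0)}$ converges uniformly, and the terms involving $I$, $K$, and $H$ converge as well.

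By the proof of Lemma 6.1, $\eta+|A^{(0)}|\gtrsim e^{-z}$. We may thus pass to the limit in $\sigma'(A^{(0)})$, and the limit solves the leading order system with parameters $(0,\eta_*)$. The weights $a$ converge locally uniformly, so Fatou's lemma places the limit in the ball of radius $M$ for these parameters. By uniqueness of the fixed point, the limit is $w_*$. This proves the claim along the whole sequence.

Since $\beta\geq3/4$ is independent of the parameters, $e^{Y/4}(\widetilde u^{\rm P}-\widetilde u_*^{\rm P})\to0$ uniformly. Then (3.5) follows from (3.2). Finally, the volume element in the collar is $(1+O(y))\,dy\,dS$, so

$$\epsilon^{-1}\big\|\chi\,\widetilde u_*^{\rm P}(t,\pi(x),y/\epsilon)\big\|_{L^2(\Omega)}^2\longrightarrow\int_\Gamma\int_0^\infty|\widetilde u_*^{\rm P}|^2\,dY\,dS .$$

The right side is positive if $u^{\rm E}(t)|_\Gamma\not\equiv0$, because $\widetilde u_*^{\rm P}|_{Y=0}=-u^{\rm E}$. □
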